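\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\No}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\GG}{\mathbf G}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
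\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Finitary correspondences and finite subgroups of the Nottingham group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \noindent
A finite system of correspondences on an algebraic curve is called finitary if it has a nonconstant invariant function. Finite groups of automorphisms are examples, and by theorems of Hurwitz and Stichtenoth their order is bounded in terms of the genus, unless the genus is at most one.

We prove such a theorem for all separable correspondences in characteristic $p$. The quotient map of a finitary system either has bounded degree, or is a map of bounded degree followed by a cover whose Galois closure has genus at most one. The bound is computable and depends only on the genus and the total degree of the system. It is independent of $p$, and arbitrary wild ramification is allowed. The proof uses the classification of finite simple groups.

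We deduce that: (a) over any finitely generated field of characteristic $p$, one can decide whether a system is finitary, and hence whether two separable rational functions have a common composite; and (b) a subgroup of the Nottingham group that is generated by algebraic series of bounded total degree and fixes a nonconstant rational function has an elementary abelian quotient with bounded kernel. This bounds the order of a series in terms of the size of its automaton, for a class of series that meets every conjugacy class of finite order elements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\sigma(t)=t+a_2t^2+a_3t^3+\cdots$ be a power series over a field $k$ of characteristic $p>0$, that is, an element of the Nottingham group $\No(k)$. A simple way to force $\sigma$ to have finite order under composition is to require that $f(\sigma(t))=f(t)$ for some nonconstant $f\in k(t)$, since all iterates of $\sigma$ are then among the finitely many roots $y$ of $f(y)=f(t)$. We call such an $f$ a \emph{rational invariant} of $\sigma$. For example, the series $t/\sqrt[m]{1+t^m}$ has the invariant $t^{-mp}-t^{-m}$, and every series of finite order acquires a rational invariant after conjugation (Remark \ref{conj}). The minimal polynomial of $\sigma$ divides the numerator of $f(y)-f(t)$, but its degree can be far smaller than that of $f$. We ask \emph{what $f$, and the order of $\sigma$, can be when this degree is small}. The question makes sense for any number of equations on any curve, and we answer it in that generality.

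\subsection{Connections} Assume for now that $k$ is algebraically closed.

\begin{definition}
A \emph{correspondence} on a curve $C$ is an irreducible reduced curve $D\subset C\times C$, possibly singular, whose projections $\pi_1,\pi_2$ to $C$ are finite and separable. A \emph{system} is a finite set $\D$ of correspondences, and its \emph{size} is $\sum_{D\in\D}(\deg\pi_1+\deg\pi_2)$. A function $h\in k(C)$ is \emph{invariant} if $\pi_1^*h=\pi_2^*h$ on every $D\in\D$. The system is \emph{finitary} if it has a nonconstant invariant. The invariants then form the function field of a curve $Y$, and we call $f\colon C\to Y$ the \emph{quotient map}.
\end{definition}

Equivalently, $\D$ is finitary if the class of a generic point under the equivalence relation generated by $\D$ is finite: take symmetric functions over that class. The map $f$ is separable, since $h$ is invariant whenever $h^p$ is. The notion appears in several areas:
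\begin{itemize}[leftmargin=*]
\item In \emph{algebraic geometry}, a group of automorphisms of $C$ with given generators is a finitary system precisely when it is finite, and then $\deg f$ is its order.
\item In \emph{algebraic dynamics}, being finitary or not (`having a core' or not) is the basic dichotomy for correspondences; see Bella\"iche \cite{Bel} and Krishnamoorthy \cite{Kri}.
\item In \emph{field theory}, separable maps $C\to C_1$ and $C\to C_2$ satisfy $k(C_1)\cap k(C_2)\neq k$ if and only if the components of $C\times_{C_1}C$ and $C\times_{C_2}C$ form a finitary system. For rational functions, this is the existence of a common composite.
\end{itemize}

\subsection{Review of previous work}
Klopsch \cite{Klo} wrote down representatives for the conjugacy classes of order $p$ in the Nottingham group. Higher orders seem to need more complicated equations. Bleher, Chinburg, Poonen and Symonds \cite{BCPS} made this precise by bounding the order of $\sigma$ in terms of $p$ and the degree over $k(t)$ of the field generated by \emph{all} iterates of $\sigma$. In particular, the order is $p$ or $4$ if that field is an Artin--Schreier extension of $k(t)$. Byszewski, Cornelissen and Tijsma \cite{BCT} described series of order $4$ and $8$ by automata. They asked for an algorithm that lists all automata of a given size representing series of finite order, and pointed to the need for a bound on the order in terms of the number of states \cite[\S1.5]{BCT}. The number of states controls the degree of $\sigma$, but it is not known to control the degree of the field of all iterates, so \cite{BCPS} does not give such a bound.

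For automorphisms of a curve of genus $g\geq2$, Hurwitz's bound $84(g-1)$ fails in characteristic $p$, but Stichtenoth \cite{Sti} proved a bound of order $g^4$. For \'etale correspondences of hyperbolic curves in characteristic zero there are finiteness theorems of Mochizuki \cite{Moc}, which rest on uniformisation. Bella\"iche \cite{Bel} showed in all characteristics that a correspondence is finitary if and only if it has infinitely many finite complete sets; see \cite{PS} for an effective statement of this kind in characteristic zero. These criteria do not bound $\deg f$.

The lack of a bound is the known obstacle to deciding whether a system is finitary; see Pakovich \cite{Pak} and the semi-algorithms of Buchacher \cite{Buc}. Common composites of polynomials in characteristic $p$ were studied by Beals, Wetherell and Zieve \cite{BWZ}. Covers with Galois closure of genus at most one are also the exceptions in Pakovich's work \cite{Pak2} on complex curves $A(x)=B(y)$ of genus zero.

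\subsection{The method of proof}
The monodromy group $G$ of $f$ acts on a connected graph of bounded valency, namely the generic fibre of $f$ with the edges given by $\D$ (compare the generic graph in \cite{Kri}). The vertex stabilisers need not be bounded, and so neither is the genus of the Galois closure. We proceed as follows:
\begin{enumerate}
\item We show that a ball of radius $9$ in the graph detects whether the Galois closure has genus at least two. This lets us assume that $C$ itself has genus at least two.
\item Under that assumption, we prove that every minimal normal subgroup of $G$ has bounded orbits. There are separate arguments for abelian groups, for products of simple groups of large rank, and for products of simple groups of bounded rank.
\item We divide by such subgroups until the genus drops to zero or one.
\end{enumerate}
Several of the ideas are borrowed. Normal quotients of graphs are a standard tool for bounding vertex stabilisers \cite{PSV}, and Proposition \ref{lastcase} is close in spirit to \cite{PPSS}. The use of fixed point ratios in the Riemann--Hurwitz formula comes from the genus problem for monodromy groups \cite{GT,Gur}. Lemma \ref{measure} is a variant of the measuring argument of Chermak and Delgado \cite{CD}.

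\subsection{Results} The main result is the following.

\begin{theorem}[Thm.\ \ref{triples}] \label{main}
There is a computable function $c(g,d)$ with the following property. Let $\D$ be a finitary system of size at most $d$ on a curve $C$ of genus at most $g$ over an algebraically closed field of any characteristic $p>0$. Then its quotient map either has degree at most $c(g,d)$, or factors as
\[ C\longrightarrow C'\longrightarrow Y, \]
where $C\to C'$ has degree at most $c(g,d)$ and the Galois closure of $C'\to Y$ has genus at most one.
\end{theorem}

Thus all large finitary systems come from finite subgroups of $\PGL_2(k)$ and finite groups of automorphisms of curves of genus one. Both factors are needed.

\begin{example}
Let $p$ be odd and let $\zeta$ be a root of unity of order $n\geq2$. The correspondence $y^2=\zeta x^2+1$ on $\PP^1$ has size $4$. Its quotient map is $(x^2-a)^n$ with $a=1/(1-\zeta)$, of degree $2n$. The Galois closure of this map contains the square roots of all $a+\zeta^j(x^2-a)$, so its genus tends to infinity with $n$. Here $C\to C'$ is $x\mapsto x^2$.
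\end{example}

\begin{theorem}[Alg.\ \ref{algo} \& Prop.\ \ref{correct}]
There is an algorithm that decides whether a given system, defined over a finitely generated field of characteristic $p$, is finitary. In particular, for separable maps $C\to C_1$ and $C\to C_2$ over such a field, one can decide whether $k(C_1)\cap k(C_2)\neq k$.
\end{theorem}

The \emph{degree} of an algebraic series $\sigma$ is $[k(t,\sigma):k(t)]$.

\begin{theorem}[Thm.\ \ref{nott} \& Cor.\ \ref{automata}]
There is a computable function $c'(d)$ with the following property. Let $k$ be any field of characteristic $p$, and let $\Gamma\leq\No(k)$ be generated by algebraic series that have a common rational invariant and whose degrees sum to at most $d$. Then $\Gamma$ has a normal subgroup of order at most $c'(d)$ with elementary abelian quotient.

Consequently, over $\F_p$ the order of a series with a rational invariant is bounded by a computable function of $p$ and the number of states of its automaton, and all automata with at most $N$ states representing such series can be listed.
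\end{theorem}

The bound also holds, with no assumption on invariants, for every series of finite order that lies in a Galois extension of $k(t)$ of prime degree. We do not prove it for all algebraic series of finite order, and some of these have no rational invariant (Remark \ref{noinv}). The question in \cite{BCT} is therefore answered only for the classes just described.

\subsection{Some open problems}
\begin{itemize}[leftmargin=*]
\item Is the order of every algebraic series of finite order bounded in terms of $p$ and its degree?
\item Can $c(g,d)$ be taken to be a polynomial, as it can for automorphisms? Our proof gives a very rapidly growing function.
\item Does Theorem \ref{main} remain true if one bounds the degree of each correspondence in $\D$, but not their number?
\end{itemize}

\begin{notation}
Except in Section \ref{secnott}, $k$ is algebraically closed of characteristic $p>0$. Unless stated otherwise, curves are smooth, projective and connected, and $g(X)$ is the genus of $X$. A quantity is \emph{bounded} if it is at most a computable function of $g$ and $d$, and \emph{bounded in terms of $n$} if that function may also depend on $n$. We say that a quantity is \emph{large} when it exceeds a suitable bounded quantity. The letter $c$ denotes bounded positive constants, which may change from line to line. We write $\fpr(u,\Delta)$ for the proportion of points of $\Delta$ fixed by a permutation $u$.
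\end{notation}

\section{Detailed method: from correspondences to graphs}

\subsection{Groups acting on curves} We use the following classical facts.
\begin{enumerate}[label=(C\arabic*)]
\item If a function field is the compositum of two subfields of genera $g_1,g_2$ and indices $n_1,n_2$, then its genus is at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$ (Castelnuovo; \cite[Thm.\ 3.11.3]{StiBook}).
\item If $g(X)\geq2$, then $|\Aut(X)|=O(g(X)^4)$ with an explicit absolute constant \cite{Sti}. If $g(X)=1$, the translations have index at most $24$ in $\Aut(X)$.
\item A finite subgroup of $\PGL_2(k)$ is one of the following (Dickson; \cite{VM}): cyclic of order $n$ or dihedral of order $2n$, with $p\nmid n$; one of $A_4,S_4,A_5$; a group $\PSL_2(q)$ or $\PGL_2(q)$; or, up to conjugation, an \emph{affine} group $V\rtimes Z$, where $V\neq1$ consists of translations and $Z\leq k^*$.
\end{enumerate}
The stabiliser of a point in a finite group of automorphisms is an extension of a cyclic group by a $p$-group, and hence solvable.

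Let $G'\leq\Aut(X')$ be finite and put $\kappa=(2g(X')-2)/|G'|$. For $1\neq u\in G'$, let $\mu(u)\geq0$ be the number of fixed points of $u$ on $X'$, counted with multiplicity, divided by $|G'|$. Since $\mu$ is a class function, the Riemann--Hurwitz formula for a subgroup $U\leq G'$ can be written as
\begin{equation} \label{RH}
\kappa-\sum_{u\neq1}\mu(u)\fpr(u,G'/U)=\frac{2g(X'/U)-2}{[G':U]}.
\end{equation}
This includes the wild case. Taking $U=G'$ gives $\sum\mu(u)\leq\kappa+2$.

\subsection{Triples}

\begin{definition}
A \emph{$(g,d)$-triple} $(X,G,\Omega)$ consists of a curve $X$, a finite group $G\leq\Aut(X)$, and a connected graph $\Omega$ of valency at most $d$ with a vertex-transitive action of $G$, such that $g(X/G_v)\leq g$ for a vertex $v$. It is \emph{faithful} if $G$ acts faithfully on the vertices.

We write $G_n(v)$ for the pointwise stabiliser of the ball of radius $n$ around $v$. We fix a vertex $o$ and put $H=G_o$ and $H_n=G_n(o)$, a normal subgroup of $H$.
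\end{definition}

\begin{lemma} \label{dictionary}
Let $\D$ be as in Theorem \textup{\ref{main}}, and let $X\to Y$ be the Galois closure of its quotient map, with group $G$. Then there is a faithful $(g,d)$-triple $(X,G,\Omega)$ with $C=X/H$.
\end{lemma}

\begin{proof}
Write $C=X/H$ and let $\Omega=G/H$. Each $D\in\D$ is a component of $C\times_YC$, so it corresponds to a $G$-orbit on $\Omega\times\Omega$, whose two valencies are the degrees of the projections of $D$. Take these pairs as edges, forgetting loops and directions. If $G'\geq H$ is the stabiliser of the connected component of $o$, then every function on $X/G'$ is invariant. Hence $G'=G$ and the graph is connected.
\end{proof}

We often use the following observation, referred to as \emph{connectedness}. If subgroups $N(v)$ satisfy $N(\gamma v)=\gamma N(v)\gamma^{-1}$ for $\gamma\in G$, and $N(v)\leq N(w)$ whenever $v$ and $w$ are adjacent, then they are all equal to one normal subgroup. Note that $G_{n+1}(v)\leq G_n(w)$ for adjacent $v,w$.

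\begin{lemma} \label{basic}
Let $(X,G,\Omega)$ be a $(g,d)$-triple.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The index $[H:H_n]$ and the genus of $X/H_n$ are bounded in terms of $n$.
\item If the triple is faithful, then $H_n=H_{n+1}$ implies $H_n=1$, and every simple section of $H$ is a section of $\Sym(d)$.
\item For $N$ normal in $G$, $(X/N,G/N,\Omega/N)$ is a $(g,d)$-triple.
\item There is a $(g',d')$-triple $(X,G,G/H_n)$, with $g',d'$ bounded in terms of $n$, in which $H_{n+j}$ fixes the ball of radius $j$ around the base vertex.
\item Suppose $g(X/H)\geq2$ and $H_n\leq H'\leq H$. If $W\leq G$ normalises $H'$, then the size of the orbit $Wo$ is bounded in terms of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix the vertices of the ball one at a time, each adjacent to an earlier one. Each step has index at most $d$. The field $k(X/H_n)$ is the compositum of the fields $k(X/G_v)$ for $v$ in the ball, so (C1) bounds its genus.

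(b) The first claim follows by connectedness. The second holds because $H_n/H_{n+1}$ embeds in a direct power of $\Sym(d)$.

(c) is clear. For (d), join two cosets if their images in $\Omega$ are equal or adjacent, and use (a).

(e) The group $W/(W\cap H')$ acts faithfully on $X/H'$, whose genus lies between $2$ and $g(X/H_n)$. Apply (C2).
\end{proof}

\section{Galois closures of genus at most one}

\subsection{Vertex stabilisers in low genus}

\begin{lemma} \label{lowgenus}
Let $(X,G,\Omega)$ be a faithful $(g,d)$-triple with $g(X)\leq1$. Then for some bounded $n$, the group $H_n$ lies in a normal subgroup $V$ of $G$ such that either $V=1$, or $X=\PP^1$ and $V$ consists of translations.
\end{lemma}

\begin{proof}
If $H$ has bounded order, then Lemma \ref{basic}(b) allows us to take $V=1$. This is the case when $G$ has an abelian normal subgroup $T$ of index at most $24$: every $T$-orbit meets the ball of radius $24$, so $T\cap H_{24}=1$.

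We may thus assume that $X=\PP^1$ and that $H$ is large. By (C3) and Lemma \ref{basic}(b), $H$ is cyclic, dihedral or affine. In the first two cases, the cyclic parts of the stabilisers of adjacent vertices share an element of order greater than $2$, and so have the same pair of fixed points. Hence $G$ preserves this pair and has a cyclic subgroup of index at most $2$, a case already treated.

Let $H=V_0\rtimes Z$ be affine. Since $|Z|<|V_0|$, the group $V_0$ is large, so it meets $G_w$ nontrivially for each neighbour $w$ of $o$. The unique fixed point of $G_w$ is therefore $\infty$. It follows that $G$ fixes $\infty$; let $V$ be its subgroup of translations. By connectedness and faithfulness, $V_0=V\cap H$ is not contained in $H_1$. If some $h\in H_1$ had multiplier $\lambda\neq1$, then $H_1$ would contain $[h,V_0]=(\lambda-1)V_0=V_0$. Hence $H_1\leq V$.
\end{proof}

\subsection{Detecting the genus in a ball}

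\begin{proposition} \label{gap}
If $(X,G,\Omega)$ is faithful and $g(X/H_9)\leq1$, then $g(X)\leq1$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(b), we may assume that $H_0>H_1>\dots>H_9$.

Suppose that $g(X/H_8)=1$. Then $X/H_9\to X/H_8$ is unramified. So for the stabiliser $I$ of any point of $X$ and adjacent vertices $v,w$ we have
\[ I\cap G_8(v)=I\cap G_9(v)\leq I\cap G_8(w). \]
This group is therefore independent of $v$, and hence trivial. Thus $X\to X/H_8$ is unramified and $g(X)=1$.

Now suppose that $g(X/H_8)=0$. The group $H/H_8$ has a chain of normal subgroups of length $8$, so it is cyclic, dihedral or affine by (C3). In all cases $H_2/H_8=V\rtimes Z$, with $V$ a possibly trivial group of translations and $Z\leq k^*$. The normal subgroup $H_5/H_8$ either contains $V$ or is contained in $V$. Hence for $n=3$ or $n=6$, the group $H_{n-1}/H_{n+2}$ is cyclic of order prime to $p$, or is a $p$-group. It acts on $X/H_{n+2}\cong\PP^1$ as a finite subgroup of $\GG$, where $\GG=\GG_m$ or $\GG=\GG_a$, respectively.

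For a vertex $v$, let $\Sigma(v)\subset X$ be the preimage of the one or two points of $X/G_{n+2}(v)$ outside $\GG$. Every nontrivial intermediate cover in the tower $X/G_{n+2}(v)\to X/G_{n-1}(v)$ is an isogeny of $\GG$, ramified exactly at the points under $\Sigma(v)$. For $w$ adjacent to $v$ we have
\[ G_{n+2}(v)\leq G_{n+1}(w)<G_n(w)\leq G_{n-1}(v), \]
so the cover $X/G_{n+1}(w)\to X/G_n(w)$ occurs in the towers of both $v$ and $w$. Therefore $\Sigma=\Sigma(v)$ is independent of $v$.

Choose a point of $X\setminus\Sigma$ and take its images as origins. The quotient by $G_n(v)$ then gives a map $x_v\colon X\setminus\Sigma\to\GG$. For adjacent $v,w$, both $x_v$ and $x_w$ are obtained from the quotient by $G_{n+2}(v)$ by composing with an isogeny. So $(x_v,x_w)$ takes values in an algebraic subgroup of $\GG^2$ that is finite over both factors. Since $\Omega$ is connected, these conditions define an algebraic subgroup of $\GG^\Omega$ of dimension at most one. The map $(x_v)_{v\in\Omega}$ takes values in this subgroup, and it is birational onto its image because $\bigcap_vG_n(v)=1$. Thus $X$ is birational to a connected one-dimensional linear algebraic group, and $g(X)=0$.
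\end{proof}

For $N$ normal in $G$, let $\widehat N$ be the kernel of the action of $G$ on $\Omega/N$. It is the core of $NH$ in $G$, and has the same orbits as $N$.

\begin{corollary} \label{bigorbits}
In a $(g,d)$-triple, if $g(X/\widehat N)\geq2$, then the orbits of $N$ are bounded.
\end{corollary}

\begin{proof}
Let $H^\dagger\leq NH$ be the pointwise stabiliser of the ball of radius $9$ in $\Omega/N$. It contains $H_9$ and has bounded index in $NH$. By Proposition \ref{gap} for the faithful triple $(X/\widehat N,G/\widehat N,\Omega/N)$, we have $g(X/H^\dagger)\geq2$. Riemann--Hurwitz gives $[H^\dagger:H_9]\leq g(X/H_9)-1$. So $[NH:H]$ is bounded.
\end{proof}

\section{Minimal normal subgroups} \label{secmin}

\subsection{Reduction of the main theorem} Sections \ref{secmin}--\ref{secbounded} are devoted to the following statement.

\begin{proposition} \label{key}
In a faithful $(g,d)$-triple with $g(X/H)\geq2$, every minimal normal subgroup of $G$ has bounded orbits.
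\end{proposition}

We first draw the consequence.

\begin{theorem} \label{triples}
Let $(X,G,\Omega)$ be a faithful $(g,d)$-triple. Then either $|\Omega|$ is bounded, or $G$ has a normal subgroup $K=\widehat K$ with bounded orbits such that $g(X/K)\leq1$.
\end{theorem}

\begin{proof}
If $g(X)\leq1$, take $K=1$. Otherwise let $N$ be maximal among the normal subgroups with $N=\widehat N$ and $g(X/N)\geq2$. Its orbits are bounded by Corollary \ref{bigorbits}, so we may assume that $N\neq G$. With $H^\dagger$ as in the proof of that corollary, Lemma \ref{basic}(c,d) makes $(X/N,G/N,G/H^\dagger)$ a faithful triple with bounded parameters, and $g(X/H^\dagger)\geq2$. By Proposition \ref{key}, some normal subgroup $N'>N$ has bounded orbits on $G/H^\dagger$. It then has bounded orbits on $\Omega/N$, and hence on $\Omega$. By the maximality of $N$, the group $K=\widehat{N'}$ is as required.
\end{proof}

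Theorem \ref{main} follows by Lemma \ref{dictionary}, with $C'=X/KH$.

For the proof of Proposition \ref{key}, fix a triple as in its statement and a minimal normal subgroup $M$, and put $\Delta=Mo$. \emph{We assume that $|\Delta|$ is large, and derive a contradiction.}

\begin{lemma} \label{quotient}
Let $j$ be bounded and let $L$ be the core of $MH_j$ in $G$. Then for some bounded $n$, the group $LH_n$ lies in a normal subgroup $L^+$ of $G$ such that either $L^+=L$, or $X/L=\PP^1$ and $L^+/L$ consists of translations.
\end{lemma}

\begin{proof}
The orbits of $M$ on $G/H_j$ are large, so $g(X/L)\leq1$ by Lemma \ref{basic}(d) and Corollary \ref{bigorbits}. Apply Lemma \ref{lowgenus} to the faithful triple $(X/L,G/L,G/MH_j)$.
\end{proof}

\subsection{The abelian case}

\begin{proposition}
The group $M$ is not abelian.
\end{proposition}

\begin{proof}
Suppose that $M$ is an elementary abelian $\ell$-group, and identify $\Delta$ with the $H$-module $M/(M\cap H)$. Take $L$, $L^+$ and $n$ from Lemma \ref{quotient} with $j=2$.

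\textbf{Step I} ($L$ centralises $M$). Suppose some element of $M$ moves $o$ by distance $1$ or $2$. Then $H_2$ fixes a nonzero vector of $\Delta$, so the $L$-module $M$ has a trivial composition factor. By Clifford's theorem, $M$ is a direct sum of $G$-conjugates of that factor, and $L$ acts trivially. Suppose instead that no two distinct vertices at distance at most $2$ lie in one $M$-orbit. As $L$ preserves each $M$-orbit, an element of $L$ that fixes a vertex fixes its neighbours, and so is trivial. Hence $L=M$.

\textbf{Step II} (an affine cover). If $L^+$ centralises $M$, then $M$ normalises $H_n$, contradicting Lemma \ref{basic}(e). So $L^+/L$ is a group of translations that acts nontrivially on $M$. A normal $p$-subgroup acts trivially on an irreducible module in characteristic $p$, so $\ell\neq p$.

Put $H'=H\cap L^+$. It contains $H_n$, so the genus $g'$ of $X/H'$ is bounded, and $g'\geq2$. The cover
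\[ X/H'\to B:=X/MH' \]
has degree $|\Delta|$ and monodromy group $\Delta\rtimes Q$, where $Q$ is the image of $H'$ in $\GL(\Delta)$. Let $X'$ be its Galois closure. We have $L\leq MH'\leq L^+$, and $L$ centralises $M$. Therefore $X'/\Delta\to B$ is the quotient of $\PP^1$ by a group of translations isomorphic to $Q$. It is unramified outside $\infty$, and at $\infty$ its upper ramification groups $Q^x$ equal $Q$ for $x\leq1$.

\textbf{Step III} ($Q$ is bounded). The cover $X'\to X'/\Delta$ is tame and nontrivial, so it is branched at a finite point. The inertia group over any finite branch point in $B$ lies in $\Delta$, so acts freely, and contributes at least $|\Delta|/2$ to the degree of the different of $X/H'\to B$.

Let $I$ be an inertia group over $\infty$. For $x\leq1$, the group $I^x$ surjects onto $Q$, and so contains a conjugate of the Sylow $p$-subgroup $Q$. Write $\orb$ for the number of orbits on $\Delta$. By the conductor--discriminant formula, the contribution of $\infty$ is
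\[ \int_{-1}^\infty\bigl(|\Delta|-\orb(I^x)\bigr)\,dx\geq2\bigl(|\Delta|-\orb(Q)\bigr). \]
Hence $2g'-2\geq|\Delta|/2-2\orb(Q)$. Since $\Delta$ is large, $\orb(Q)\geq|\Delta|/5$.

Write $|Q|=p^s$. Among the characters of $Q$ on $\Delta\otimes\overline{\F}_\ell$ there are $s$ independent ones. The codimension of the fixed space of $u\in Q$ is at least the number of these that are nontrivial on $u$. Averaging over $Q$ gives
\[ \frac{\orb(Q)}{|\Delta|}\leq\Bigl(\frac1p+\Bigl(1-\frac1p\Bigr)\frac1\ell\Bigr)^s\leq\Bigl(\frac34\Bigr)^s, \]
so $s\leq5$. If $Q\neq1$, then $p\leq d$ by Lemma \ref{basic}(b). Thus $|Q|$ is bounded.

\textbf{Step IV} (conclusion). The different of $X/H'\to B$ has degree $2|\Delta|+2g'-2$, so there are at most four finite branch points in $B$. Hence the number $b$ of branch points of $X'\to X'/\Delta$ is bounded. The group $\Delta$ is generated by $b$ cyclic inertia groups, so $|\Delta|\leq\ell^b$ and $\ell$ is large. Since $g(X')\geq2$, we have $b\geq3$, and for $\Delta\rtimes Q$ acting on $X'$ we get
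\[ \kappa=\frac{b(1-1/\ell)-2}{|Q|}\geq\frac{1-3/\ell}{|Q|}. \]
A nontrivial affine transformation fixes at most $1/\ell$ of the points of $\Delta$. So \eqref{RH} gives
\[ \frac{2g'-2}{|\Delta|}\geq\kappa-\frac{\kappa+2}{\ell}\geq\frac1{2|Q|}, \]
which bounds $|\Delta|$, a contradiction.
\end{proof}

From now on $M\cong A^m$ with $A$ nonabelian simple. A star denotes the image in $G^*=G/C_G(M)\leq\Aut(M)$. We identify $M$ with $M^*$, a minimal normal subgroup of $G^*$, and put
\[ S(v)=G_v^*\cap M. \]
For adjacent $v,w$, the group $S(v)\cap S(w)$ has index at most $d$ in $S(v)$.

\section{Simple factors of large rank}

\subsection{Facts about simple groups}
Define the \emph{rank} $r$ of $A$ to be its degree if $A$ is alternating, the dimension of its natural module $\F_q^r$ if $A$ is classical, and $0$ otherwise. Coincidences between small groups do not matter here. In this section we show that $r$ is bounded, so we assume that it is large. We write $o(1)$ for a quantity that tends to zero as $r\to\infty$, at a computable rate depending only on $g$ and $d$. Note that $\log|A|$ has order of magnitude $r\log r$ or $r^2\log q$, respectively. We use the following known results.
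\begin{enumerate}[label=(S\arabic*)]
\item A primitive permutation group of degree $n$ whose nonabelian composition factors have order at most $d!$ has order at most $n^c$ \cite{BCP}.
\item A solvable subgroup of $\Sym(r)$ has order at most $24^{(r-1)/3}$ \cite{Dix}. A solvable completely reducible subgroup of $\GL_r(q)$ has order at most $q^{9r/4}$ \cite{Wolf}.
\item Let $A$ be classical with $r>8$, and let $\widetilde A$ be the corresponding quasisimple group of matrices, with natural module $E_0$. Every automorphism of $A$ is induced by a semilinear map of the sum of $E_0$ and its dual that normalises $\widetilde A$. In both the classical and the alternating case, $|\Out(A)|\leq|A|^{o(1)}$ \cite[Ch.\ 2]{KL}.
\item If $u\in\Aut(A)$ has prime order at most $d$, then $C_A(u)$ has an alternating or classical simple section of rank at least $r/c$ and order at least $|A|^{1/c}$.
\end{enumerate}
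For classical groups, (S4) is read off from the centralisers in \cite[Ch.\ 3]{BG}. For an inner-diagonal automorphism, some eigenvalue or Jordan block has multiplicity at least $r/d^2$. The other automorphisms centralise classical groups over subfields or of another type. For alternating groups, (S4) is clear from the cycle type.

\begin{lemma} \label{solv}
Elements of $M$ have order at most $|M|^{o(1)}$, and solvable subgroups of $M$ have index at least $|M|^{1/3}$. If $u\in G$ has prime order at most $d$, then solvable subgroups of $C_M(u)$ have index at least $|M|^{1/c}$ in $C_M(u)$.
\end{lemma}

\begin{proof}
It suffices to prove the first two claims for $A$. Element orders are at most $2^r$ or $q^r$, respectively. For alternating groups, the second claim follows from (S2). Let $A$ be classical in characteristic $\ell$. Modulo its largest normal $\ell$-subgroup, a solvable subgroup of $\widetilde A$ acts faithfully on the semisimplification of $E_0$. A Sylow $\ell$-subgroup of $A$ has order at most $|A|^{1/2}$. So a solvable subgroup of $A$ has order at most $|A|^{1/2}q^{9r/4}\leq|A|^{2/3}$.

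The group $C_M(u)$ is a direct product over the orbits of $u$ on the factors of $M$, and there are at least $m/d$ such orbits. Each term is isomorphic to $A$ or is a centraliser as in (S4). The last claim follows by applying the second to the resulting simple sections.
\end{proof}

\subsection{The vertex stabiliser is small}
Let $E$ be a finite vector space, $U\leq\GL(E)$ and $\lambda>0$. For a subspace $W$, write $C_U(W)$ for its pointwise stabiliser, and put
\[ \phi_{U,\lambda}(W)=\lambda\log_2|W|+\log_2|C_U(W)|. \]
We have $C_U(W+W')=C_U(W)\cap C_U(W')$ and $C_U(W\cap W')\supseteq C_U(W)C_U(W')$, and hence
\begin{equation} \label{super}
\phi_{U,\lambda}(W+W')+\phi_{U,\lambda}(W\cap W')\geq\phi_{U,\lambda}(W)+\phi_{U,\lambda}(W').
\end{equation}
So there is a unique largest subspace on which $\phi_{U,\lambda}$ attains its maximum. Call it $W_\lambda(U)$.

\begin{lemma} \label{measure}
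Let $U_1,\dots,U_d\leq U$ have index at most $d$, and let $\lambda_0>0$. Then there is $\lambda\in[\lambda_0,\lambda_0+d^3]$ such that $W_\lambda(U_j)=W_\lambda(U)$ for all $j$.
\end{lemma}

\begin{proof}
Let $U'$ be one of the $U_j$, and put $i(W)=[C_U(W):C_{U'}(W)]$. This is an integer between $1$ and $d$ that does not increase when $W$ grows, and $\phi_{U,\lambda}=\phi_{U',\lambda}+\log_2i$. Put $W=W_\lambda(U)$, $W'=W_\lambda(U')$ and $W^+=W_{\lambda+d}(U)$. We claim that
\[ W\subseteq W'\subseteq W^+. \]
By the maximality of $W$ and the monotonicity of $i$, we have $\phi_{U',\lambda}(W)\geq\phi_{U',\lambda}(W\cap W')$. By \eqref{super}, $W+W'$ maximises $\phi_{U',\lambda}$, so $W\subseteq W'$. If $W'\not\subseteq W^+$, then the maximality of $W'$ gives
\[ \phi_{U,\lambda+d}(W')-\phi_{U,\lambda+d}(W'\cap W^+)\geq d-\log_2d>0. \]
By \eqref{super}, $\phi_{U,\lambda+d}$ would then be larger on $W'+W^+$ than on $W^+$. This proves the claim.

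If $i(W)=i(W^+)$, then $i(W')=i(W)$, so $W'$ maximises $\phi_{U,\lambda}$ and $W'=W$. As $\lambda$ runs through the $d^2$ values $\lambda_0,\lambda_0+d,\dots,\lambda_0+(d^2-1)d$, the inequality $i(W)>i(W^+)$ occurs at most $d-1$ times for each $U_j$. So some value works for all $j$.
\end{proof}

\begin{proposition} \label{small}
We have $|H^*|\leq|M|^{o(1)}$.
\end{proposition}

\begin{proof}
Only primes at most $d$ divide $|H|$, and a Sylow subgroup of $\Sym(n)$ has order at most $2^n$. So $H^*$ induces a group of order at most $2^{dm}$ on the factors of $M$. By (S3), it suffices to bound $|S(o)|$. If $A$ is alternating, the same argument gives $|S(o)|\leq2^{drm}$.

Let $A$ be classical, and put $\widetilde M=\widetilde A^m$. Let $E$ be the direct sum of the natural modules of the factors and their duals, regarded as a vector space over the prime field, so that $|E|=q^{2rm}$. Let $\widetilde G\leq\GL(E)$ consist of the elements that normalise $\widetilde M$ and induce an element of $G^*$ on $M$. By (S3), $\widetilde G$ surjects onto $G^*$. Let $U(v)\leq\widetilde M$ be the preimage of $S(v)$, and put $U=U(o)$.

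Let $W_0$ be an irreducible $U$-submodule of $E$. Applying (S1) to the primitive group $W_0\rtimes U/C_U(W_0)$, we get $[U:C_U(W_0)]\leq|W_0|^{\lambda_0}$ with $\lambda_0$ bounded. So for $\lambda\geq\lambda_0$ we have $\phi_{U,\lambda}(W_0)\geq\phi_{U,\lambda}(0)$, and hence $W_\lambda(U)\neq0$.

By Lemma \ref{measure}, there is a bounded $\lambda\geq\lambda_0$ such that
\[ W_\lambda(U(v))=W_\lambda(U(v)\cap U(w)) \]
for $v=o$ and all neighbours $w$ of $v$. Conjugating by $\widetilde G$, we see that this holds for every $v$. The right hand side is symmetric in $v$ and $w$. So $W=W_\lambda(U(v))$ is independent of $v$, and hence is $\widetilde G$-invariant.

The kernel of $\widetilde M$ on $W$ is normalised by $\widetilde G$, and it is a proper subgroup since $W\neq0$. As $M$ is minimal normal in $G^*$ and $\widetilde M$ is perfect, this kernel lies in the centre of $\widetilde M$. The inequality $\phi_{U,\lambda}(0)\leq\phi_{U,\lambda}(W)$ now gives
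\[ |S(o)|=|U|/|Z(\widetilde M)|\leq|W|^\lambda\leq q^{2\lambda rm}\leq|M|^{o(1)}.\qedhere \]
\end{proof}

\subsection{Bounding the rank}
The group $MH$ acts on $\Delta$ through $P=MH/C_H(M)$, which contains $M$ with index at most $|H^*|$.

\begin{lemma} \label{etale}
The cover $X\to X/H$ is unramified.
\end{lemma}

\begin{proof}
Otherwise the stabiliser $I\leq G$ of some point of $X$ contains an element $u$ of prime order that fixes a vertex. This order is at most $d$. As $u\neq1$, it fixes some vertex and moves one of its neighbours. After conjugating, we may assume that this vertex is $o$.

Let $\Sigma$ be the set of vertices $v$ with $I\cap G_v\neq I\cap G_1(v)$. The $I$-orbits on $\Omega$ correspond to the points in a fibre of $X/H\to X/G$, and those in $\Sigma$ correspond to branch points of $X/H_1\to X/H$. By Lemma \ref{basic}(a) and Riemann--Hurwitz, $\Sigma$ consists of boundedly many $I$-orbits. Hence $\Sigma\cap\Delta$ consists of boundedly many orbits of the image $J$ of $I\cap MH$ in $P$.

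In any transitive action of $J$, the image of $u$ has at most $|C_J(u)|$ fixed points. On the other hand, every vertex in the orbit $C_M(u)o$ is fixed by $u$ and lies in $\Sigma\cap\Delta$. Since $|M\cap H|\leq|H^*|$, we obtain
\[ |C_M(u)|/|H^*|\leq c\,|C_J(u)|\leq c\,|H^*|\cdot|J\cap C_M(u)|. \]
By Proposition \ref{small}, the solvable group $J\cap C_M(u)$ has index at most $|M|^{o(1)}$ in $C_M(u)$. This contradicts Lemma \ref{solv}.
\end{proof}

\begin{proposition} \label{rank}
The rank of $A$ is bounded.
\end{proposition}

\begin{proof}
Suppose it is large. Let $e_y$ and $\delta_y$ be the ramification index and different exponent of $X\to B:=X/MH$ over a branch point $y$. By Lemma \ref{etale} and Proposition \ref{small},
\begin{equation} \label{kappasmall}
0<\kappa:=2g(B)-2+\sum_y\frac{\delta_y}{e_y}=\frac{2g(X/H)-2}{|\Delta|}\leq|M|^{-1+o(1)}.
\end{equation}
Each $\delta_y/e_y$ is at least $1/2$, so $g(B)=0$ and there are at most four branch points. The inertia groups act freely on $\Delta$, so they embed in $P$. By Lemma \ref{solv}, $e_y\leq|M|^{2/3+o(1)}$ for all $y$, and $e_y\leq|M|^{o(1)}$ when $y$ is tame.

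If at most one branch point is wild, then the denominator of $\kappa$ is at most $|M|^{2/3+o(1)}$. If $y_1\neq y_2$ are wild, then $\kappa$ is the sum of the nonnegative terms $\delta_{y_1}/e_{y_1}-1$, $\delta_{y_2}/e_{y_2}-1$ and the remaining $\delta_y/e_y$, so $\kappa\geq1/\max e_y$. In both cases $\kappa\geq|M|^{-2/3-o(1)}$, contradicting \eqref{kappasmall}.
\end{proof}

\section{Simple factors of bounded rank} \label{secbounded}

\subsection{Fixed point ratios}
By Proposition \ref{rank} and the classification of finite simple groups, either $|A|$ is bounded, or $A$ is of Lie type over $\F_q$ with $q$ large and $|A|\leq q^c$. We need two more known facts.
\begin{enumerate}[label=(S\arabic*),start=5]
\item In a faithful primitive action of an almost simple group with socle of Lie type over $\F_q$, a nontrivial element has fixed point ratio $O(q^{-1/2})$, with an explicit absolute constant \cite[Thms.\ 1 \& $1'$]{LS}. In particular, the index of a proper subgroup of the socle is at least a constant multiple of $q^{1/2}$.
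\item Every finite simple group $A$ is generated by two elements, so $|\Aut(A)|\leq|A|^2$. The group $\Out(A)$ has a subnormal series with at most five cyclic factors \cite[Ch.\ 5]{KL}.
\end{enumerate}

Let $G'$ be the permutation group induced by $MH$ on $\Delta$. Let $N=A_1\times\dots\times A_{m'}$ be the image of $M$ in $G'$, and let $S$ be the stabiliser of $o$ in $N$. Since $N$ is transitive and faithful, $S$ contains no factor $A_i$. For a set $T$ of indices, we put $N_T=\prod_{i\in T}A_i$ and denote projection to $N_T$ by a subscript $T$. For $u\in G'$, let $\supp(u)$ be the set of $i$ such that $u$ does not centralise $A_i$, and put $s(u)=|\supp(u)|$.

\begin{lemma} \label{fprlemma}
There is $\varepsilon>0$, with $1/\varepsilon$ bounded, such that the following holds for $\theta=|A|^{-\varepsilon}$. Proper subgroups of $A$ have index at least $1/\theta$, and $\fpr(u,\Delta)\leq\theta^{2s(u)}$ for all $u\in G'$.
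\end{lemma}

\begin{proof}
The claim on indices follows from (S5). For each $i$, we choose a set $T_i\ni i$ of at most two indices such that $S_{T_i}$ does not contain $A_i$. If $S_{\{i\}}\neq A_i$, we take $T_i=\{i\}$; by Lemma \ref{basic}(b), this always applies when $|A|>d!$. Otherwise, let $K_j$ be the kernel of $S\to A_j$. The group $\bigcap_{j\neq i}K_j=S\cap A_i$ is normal in $A_i$, and hence trivial. If every $K_j$ with $j\neq i$ surjected onto $A_i$, then so would their iterated commutator, which is trivial. So $K_j\leq K_i$ for some $j\neq i$, and we take $T_i=\{i,j\}$.

We may assume that $u$ fixes $o$. Write $u(x)=uxu^{-1}$, and let $\pi$ be the permutation of the indices induced by $u$. Then $\fpr(u,\Delta)$ is the probability that $x^{-1}u(x)\in S$ for uniformly random $x\in N$. This event implies each of the events
\[ \mathcal E_i\colon\quad (x^{-1}u(x))_{T_i}\in S_{T_i}. \]
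The event $\mathcal E_i$ depends only on $x_i$ and at most three other coordinates of $x$. A directed graph with out-degrees at most $3$ can be coloured with $7$ colours. So there is a set $\Lambda\subseteq\supp(u)$ of size at least $s(u)/7$ such that $\mathcal E_i$ does not depend on $x_j$ for distinct $i,j\in\Lambda$. Once the coordinates outside $\Lambda$ are fixed, the events $\mathcal E_i$ with $i\in\Lambda$ are independent. It suffices to bound each conditional probability by $|A|^{-1/c}$.

Fix $i\in\Lambda$ and put $T=T_i$. Write $x=yx'$ with $y\in A_i$ and $x'_i=1$, and put $z=x'^{-1}u(x')$, so that $x^{-1}u(x)=y^{-1}z\,u(y)$. Suppose $\mathcal E_i$ held for all $y$. Then $z_T\in S_T$, and $S_T$ contains all elements $y^{-1}\psi(y)$, where $\psi\colon A_i\to N_T$ is the homomorphism $y\mapsto(z\,u(y)z^{-1})_T$. There are three cases.
\begin{itemize}[leftmargin=*]
\item If $\pi(i)\notin T$, then $\psi$ is trivial, and these elements make up $A_i$.
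\item If $\pi(i)=i$, then $z_i=1$ and $\psi$ is the nontrivial automorphism of $A_i$ induced by $u$. The elements generate $[A_i,u]=A_i$.
\item If $\pi(i)\in T\setminus\{i\}$, they generate a subdirect subgroup of $A_i\times A_{\pi(i)}$. It is not the graph of an isomorphism, because inversion is not a homomorphism. So it is the whole product.
\end{itemize}
Each case contradicts the choice of $T$. So the conditional probability is at most $1-1/|A|$, which suffices if $|A|$ is bounded.

If $A$ is large, then $T=\{i\}$. When $\pi(i)\neq i$, the probability is $1/[A_i:S_T]$. When $\pi(i)=i$, let $\psi\in\Aut(A_i)$ be as above; it normalises $S_T$. The event $\mathcal E_i$ implies $y^{-1}\psi y\in S_T\langle\psi\rangle$. This subgroup of the almost simple group $A_i\langle\psi\rangle$ supplements $A_i$ without containing it, so it lies in a core-free maximal subgroup. In both cases (S5) bounds the probability by $O(q^{-1/2})\leq|A|^{-1/c}$.
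\end{proof}

\subsection{Bounding the number of factors} The idea is to compare $\Delta$ with the smaller sets obtained by forgetting a random collection of factors.

\begin{proposition} \label{factors}
The number $m'$ is bounded.
\end{proposition}

\begin{proof}
Assume $m'\geq2$. The group $G'$ acts on the Galois closure $X'$ of $X/H\to X/MH$; let $\kappa$ and $\mu$ be as in \eqref{RH}. The centraliser $U$ of $A_1\times A_2$ in $G'$ has index at most $m'^2|A|^4$ by (S6). The group $A_1\times A_2$ acts faithfully on $X'/U$, so $g(X'/U)\geq2$ by (C2) and (C3). Hence \eqref{RH} gives
\begin{equation} \label{lower}
\kappa\geq\frac{2}{m'^2|A|^4}.
\end{equation}

For a set $J$ of indices, let $\Delta_J=N_J/S_J$. This is the set of orbits on $\Delta$ of the product of the factors outside $J$. Choose $J$ at random, omitting each index independently with probability $\theta$. We claim that
\begin{equation} \label{eta}
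\mathbf E\bigl[1/|\Delta_J|\bigr]\leq\eta:=\bigl(1-(1-\theta)^3\bigr)^{m'/4}\leq|A|^{-m'/c}.
\end{equation}
Take a maximal family of disjoint sets $T$ of size at most two with $S_T\neq N_T$, and let $J_0$ be the set of remaining indices. A subgroup of a product of nonabelian simple groups that surjects onto all subproducts of at most two factors is the whole product. So $S_{J_0}=N_{J_0}$. Then $S\cap N_{J_0}$ is normal in $N_{J_0}$, and hence trivial. Thus $|A|^{|J_0|}\leq|S|\leq|A|^{m'-|J_0|}$, and the family has at least $m'/4$ members. Each member $T$ lies in $J$ with probability at least $(1-\theta)^2$, independently of the others, and $[N_T:S_T]\geq1/\theta$. Since $|\Delta_J|\geq\prod_{T\subseteq J}[N_T:S_T]$, the first inequality of \eqref{eta} follows. The second holds because $1-(1-\theta)^3$ is at most $3\theta$ and at most $1-1/c$. In particular, $1/|\Delta|\leq\eta$.

Let $\mathcal O_J$ be the disjoint union of the sets $\Delta_{J'}$ for $J'$ in the $G'$-orbit of $J$. It is a transitive $G'$-set. Put
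\[ \varphi(u)=\fpr(u,\Delta),\qquad\varphi'(u)=\mathbf E[\fpr(u,\mathcal O_J)]. \]
Suppose that $u\neq1$ has a fixed point on $\Delta$. Then $s(u)\geq1$, since the centraliser of a transitive group acts freely. If $J$ is disjoint from $\supp(u)$, then $u$ fixes a point of $\Delta_J$ and commutes with the transitive group $N_J$, so it acts trivially on $\Delta_J$. The distribution of $J$ is $G'$-invariant, so Lemma \ref{fprlemma} gives
\[ \varphi'(u)\geq\theta^{s(u)}\geq\theta^{-1}\varphi(u). \]
The outer inequality also holds when $\varphi(u)=0$. Applying \eqref{RH} to $\Delta$, and averaging it over the sets $\mathcal O_J$, we find
\[ \kappa-\sum_{u\neq1}\mu(u)\varphi(u)\leq2g\eta,\qquad\kappa-\sum_{u\neq1}\mu(u)\varphi'(u)\geq-2\eta. \]
Subtracting gives $(\theta^{-1}-1)\sum\mu(u)\varphi(u)\leq(2g+2)\eta$, and the first inequality then gives $\kappa\leq c\eta$. Together with \eqref{lower} and \eqref{eta}, this yields $|A|^{m'/c}\leq c\,m'^2|A|^4$, which bounds $m'$.
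\end{proof}

\subsection{End of the proof}
Since $|\Delta|\leq|A|^{m'}$ is large, $A$ is large. By Lemma \ref{basic}(b), no factor of $M$ lies in $H$, so $m=m'$ is bounded. The adjoint representations of the factors give a faithful linear representation of $M$ of bounded dimension. Consequently, chains of centralisers in $M$ have bounded length.

\begin{proposition} \label{lastcase}
For some bounded $j$, the group $H_j$ centralises $M$.
\end{proposition}

\begin{proof}
We first bound $|S(v)|$. Let $F(v)$ be its Fitting subgroup. For adjacent $v,w$, the core of $S(v)\cap S(w)$ in $S(w)$ meets $F(v)$ in a nilpotent subnormal subgroup of $S(w)$, which lies in $F(w)$. So $[F(v):F(v)\cap F(w)]\leq d!$.

Let $F_j(v)$ be the intersection of the groups $F(w)$ over the ball of radius $j$ around $v$. For some bounded $j$ we have $C_M(F_j(v))=C_M(F_{j+1}(v))$. By connectedness this centraliser is normal in $G^*$, so it is $1$ or $M$. It contains the centre of the nilpotent group $F_j(v)$, and $M$ has trivial centre. In either case $F_j(v)=1$, so $|F(v)|$ is bounded.

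The components of $S(v)$ are nonabelian and commute with each other, so the bound on chains of centralisers bounds their number. Their orders are bounded by Lemma \ref{basic}(b). Hence the generalised Fitting subgroup of $S(v)$ has bounded order. It contains its own centraliser in $S(v)$, so $|S(v)|$ is bounded.

It follows that $H_n^*\cap M=H_{n+1}^*\cap M$ for some bounded $n$. By connectedness this group is normal in $G^*$. It is not $M$, so it is trivial, and in particular $H_n\cap M=1$. Let $L$ be the core of $MH_{n+1}$ in $G$. Then
\[ L\cap H_n\leq MH_{n+1}\cap H_n=H_{n+1}, \]
so $L\cap H_n=1$ by connectedness, and $L=M(L\cap H_{n+1})=M$. By Lemma \ref{quotient}, $H_{n'}$ is an elementary abelian $p$-group for some bounded $n'\geq n$.

The group $H_{n'}^*$ embeds in $\Out(M)=\Out(A)\wr\Sym(m)$, so its dimension over $\F_p$ is bounded by (S6). Hence $H_j^*=H_{j+1}^*$ for some bounded $j\geq n'$. By connectedness, $H_j^*$ is normal in $G^*$. It meets $M$ trivially, so it centralises $M$.
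\end{proof}

Now Lemma \ref{basic}(e) bounds $|\Delta|$. This contradiction completes the proof of Proposition \ref{key}, and hence of Theorems \ref{triples} and \ref{main}.

\section{An algorithm for recognising finitary systems}

\subsection{Reduction to standard form}
In this section $(C,\D)$ is given over a finitely generated field, with algebraic closure $k$.

\begin{definition}
A \emph{reduction} of $(C,\D)$ is a pair of separable maps of curves $C\to C'\leftarrow C''$ with the following properties.
\begin{enumerate}
\item On generic points, the equivalence relation $R=C\times_{C'}C$ commutes with every $D\in\D$.
\item Let $\D''$ consist of the components of the preimages in $C''\times C''$ of the diagonal of $C'$ and of the images in $C'\times C'$ of the members of $\D$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $g(C'')\leq1$ and $\D''$ consists of graphs of automorphisms;
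\item[(b)] $C''=\PP^1$ and $\D''$ consists of curves $\alpha(x)+\beta(y)=\gamma$, where $\alpha,\beta$ are separable additive polynomials and $\gamma\in k$.
\end{enumerate}
\end{enumerate}
The \emph{degree} of the reduction is the larger of the degrees of the two maps.
\end{definition}

By (1), a generic class of the relation generated by $R$ and $\D$ is the $R$-saturation of a class of the relation generated by $\D$. So $\D$ is finitary if and only if $\D''$ is.

\begin{lemma} \label{reduction}
There is a bounded $c_1$ such that a finitary system of size at most $d$ on a curve of genus at most $g$ has either a quotient map or a reduction of degree at most $c_1$.
\end{lemma}

\begin{proof}
If $|\Omega|$ is large, take $K$ from Theorem \ref{triples} and put $C'=X/KH$. Property (1) holds since the classes of $R$ in $\Omega$ are the orbits of $K$. Apply Lemma \ref{lowgenus} to $(X/K,G/K,\Omega/K)$, and let $C''$ be the quotient of $X/K$ by the ball stabiliser that it provides. The members of $\D''$ are images of graphs of elements of $G/K$. If the ball stabiliser is trivial, we are in case (a). Otherwise $X/K\to C''$ is an additive polynomial and $G/K$ is affine. The members of $\D''$ are then closures of cosets of connected subgroups of $\GG_a^2$, and we are in case (b).
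\end{proof}

\subsection{The algorithm}
For any given $n$, one can test whether a system has a quotient map of degree at most $n$: compose its members and their transposes until the generic class stabilises or has more than $n$ elements.

\begin{algorithm}[Finitary Systems] \label{algo} \mbox{}
\begin{quote}
\texttt{Input}\quad A system $\D$ on a curve $C$ over a finitely generated field of characteristic $p$.\\
\texttt{Output}\quad Whether $\D$ is finitary.
\end{quote}
\begin{enumerate}
\item If there is a quotient map of degree at most $c_1$, answer yes.
\item Decide whether there is a reduction of degree at most $c_1$. If not, answer no. Otherwise find one.
\item In case (a), answer yes if and only if the automorphisms generate a finite group.
\item In case (b), answer no unless all slopes $-\alpha'(0)/\beta'(0)$ are roots of unity. If they are, let $e$ be the order of the group they generate, let $d''$ be the size of $\D''$, and put $b=(d''+1)^{2e}$. Answer yes if and only if $\D''$ has a quotient map of degree at most $ep^b$.
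\end{enumerate}
\end{algorithm}

\begin{proposition} \label{correct}
Algorithm \textup{\ref{algo}} is effective and correct.
\end{proposition}

\begin{proof}
Steps (1) and (2) are correct by Lemma \ref{reduction}. The curves and maps in step (2) have bounded genus and degree, so they can be described by equations of computably bounded degree. The existence of a reduction is therefore a first-order statement over $k$. It is decided by quantifier elimination, and a reduction is then found by enumeration.

In step (3), for genus zero use the finiteness test for finitely generated matrix groups \cite{DFO} and the inclusion $\PGL_2\subset\GL_3$. For genus one, compute generators of the subgroup of translations, which has index at most $24$, and test whether they are torsion points. To do so, take a good specialisation to a finite field, chosen to be ordinary if the curve is ordinary. It is injective on torsion, and so gives the only possible order of each point.

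In step (4), suppose that $\D''$ is finitary, with triple $(X,G,\Omega)$. As in the last paragraph of the proof of Proposition \ref{gap}, the conjugates $x_v$ of the coordinate $x$ identify $X$ birationally with a coset of a connected one-dimensional subgroup of $\GG_a^\Omega$. So $X=\PP^1$ has a coordinate in which each $x_v$ is an additive polynomial plus a constant. The group $G$ then consists of affine maps, and $H$ of translations. By connectedness of $\Omega$, the multipliers of $G$ form the group generated by the slopes. So the slopes are roots of unity, and the translation subgroup $V$ of $G$ has at most $e$ orbits on $\Omega$. Every vertex is within distance $e-1$ of $Vo$, so $V$ is generated by its elements that move $o$ by at most $2e-1$. Hence the elementary abelian group $V/H$ has at most $b$ generators, and $|\Omega|\leq ep^b$.
\end{proof}

\section{Finite order elements of the Nottingham group} \label{secnott}

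\subsection{Bounding the order in terms of the degree} Now $k$ is any field of characteristic $p$.

\begin{theorem} \label{nott}
Let $\Gamma\leq\No(k)$ be generated by algebraic series $\sigma_i$ whose degrees sum to at most $d$. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the $\sigma_i$ have a common rational invariant;
\item $\Gamma$ is finite, and $L=k(\gamma(t):\gamma\in\Gamma)$ is Galois over $k(t)$;
\item $\Gamma=\langle\sigma\rangle$ is finite, and $k(t,\sigma)/k(t)$ is Galois of prime degree.
\end{enumerate}
Then $\Gamma$ has a normal subgroup $\Gamma_0$ of order at most $c'(d):=24\,c(0,2d)$ such that $\Gamma/\Gamma_0$ is elementary abelian. Here $c(g,d)$ is the bound in Theorem \textup{\ref{triples}}. In particular, every element of $\Gamma$ has order at most $\max(p,c'(d)^2)$.
\end{theorem}

\begin{proof}
All fields involved lie in $k(\!(t)\!)$, so are regular over $k$, and we may assume that $k$ is algebraically closed. Recall that finite subgroups of $\No(k)$ are $p$-groups.

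(a) Let $D_i\subset\PP^1\times\PP^1$ be the curve parametrised by $(t,\sigma_i(t))$. Both projections are separable, since $t$ and $\sigma_i(t)$ are uniformisers at the same place. They have equal degrees, because their composites with the invariant agree. So the $D_i$ form a finitary system of size at most $2d$. Let $(X,G,\Omega)$ be its triple and $Y=X/G$.

Let $I\leq G$ be the stabiliser of a point of $X$ over $t=0$. It is the Galois group of the corresponding extension of completions of $k(X)/k(Y)$, and the fixed field of $I\cap H$ is $k(\!(t)\!)$. The group $\Gamma$ acts on $k(\!(t)\!)$ and fixes the completion of $k(Y)$. Hence $\Gamma\cong\widetilde\Gamma/(I\cap H)$ for some $\widetilde\Gamma\leq I$, and in particular $|\Gamma|\leq|\Omega|$.

If $|\Omega|\leq c(0,2d)$, take $\Gamma_0=\Gamma$. Otherwise let $K$ be as in Theorem \ref{triples}, and let $\Gamma_1$ be the image of $\widetilde\Gamma\cap K$ in $\Gamma$. Its order is at most $[K:K\cap H]\leq c(0,2d)$. The $p$-group $\Gamma/\Gamma_1$ is a quotient of a group of automorphisms of $X/K$ that fixes a point. If $g(X/K)=0$, it is elementary abelian, and we take $\Gamma_0=\Gamma_1$. If $g(X/K)=1$, its order is at most $24$, and we take $\Gamma_0=\Gamma$.

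(b) Both $\Gamma$ and the Galois group of $L/k(t)$ act on $L$. If $L$ has genus at least two, they generate a finite group. Its fixed field lies in $k(t)$, so (a) applies. If $L$ has genus at most one, then $\Gamma$, which fixes a place of $L$, is elementary abelian or has order at most $24$.

(c) Let $\ell$ be the degree. Put $t_j=\sigma^{\circ j}(t)$ and $L_{i,j}=k(t_i,\dots,t_j)$. Each extension $L_{0,j}/L_{0,j-1}$ is Galois of degree $\ell$ or $1$, and once the degree is $1$ it stays so. Hence $L=L_{0,w}$ has degree $\ell^w$ over $k(t)$, where $w$ is the last index at which the degree is $\ell$. Applying powers of $\sigma$, we see that $L=L_{j-w,j}$ is Galois of degree $\ell$ over $L_{j-w,j-1}$. For $1\leq j\leq w$, the group of this extension fixes $t_0,\dots,t_{j-1}$ and moves $t_j$ in an orbit of length $\ell$. So $|\Aut(L/k(t))|\geq\ell^w$, and (b) applies.

For the last claim, note that $p\leq|\Gamma_0|$ unless $\Gamma_0$ is trivial.
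\end{proof}

\begin{corollary} \label{automata}
Let $\sigma\in\No(\F_p)$ be given by a $p$-automaton with at most $N$ states, in the sense of \cite{BCT}. If $\sigma$ has a rational invariant, or has finite order and lies in a Galois extension of $\F_p(t)$ of prime degree, then its order is at most $\max(p,c'(p^N)^2)$. There is an algorithm that, given $p$ and $N$, lists all automata of these two kinds together with the orders of their series.
\end{corollary}

\begin{proof}
The degree of $\sigma$ is less than $p^N$ by \cite[Prop.\ 2.13]{Bri}, so the bound follows from Theorem \ref{nott}. (A rational series of finite order is a M\"obius transformation, and has a rational invariant.) For each of the finitely many automata, the minimal polynomial of its series can be computed, and one can test whether a given $p$-power iterate equals $t$ \cite[\S4.1]{BCT}. One can also test whether the minimal polynomial defines a Galois extension of prime degree. Finally, Algorithm \ref{algo} decides whether there is a rational invariant, since the field of invariants over $\overline{\F}_p$ descends to $\F_p$.
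\end{proof}

\subsection{Which series have a rational invariant}

\begin{remark} \label{conj}
Every finite subgroup $\Gamma\leq\No(k)$ is conjugate to a group of algebraic series with a polynomial invariant. Indeed, $z=\prod_{\gamma\in\Gamma}\gamma(t)$ is a uniformiser of the fixed field of $\Gamma$, so $dz/dt\neq0$. If $f$ is a sufficiently long truncation of $z$, Hensel's lemma gives $\chi\in\No(k)$ with $f\circ\chi=z$. Then $f$ is invariant under $\chi\circ\Gamma\circ\chi^{\circ-1}$.
\end{remark}

\begin{remark} \label{noinv}
Not every algebraic series of finite order has a rational invariant. The series $\sigma_{(1,5)}\in\No(\F_2)$ of order $4$ from \cite{BCT} has minimal polynomial $t^2y^3+(t+1)^3y+t^3+t$. For the absolute value at $t=\infty$, this polynomial has a root $y$ with $|y|=|t|^{1/2}$. An invariant $f$ could be normalised to have a pole at $\infty$, and then $|f(y)|<|f(t)|$, contradicting $f(y)=f(t)$. Finite order is a condition on a single branch of the correspondence, whereas Theorem \ref{main} concerns all branches at once.
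\end{remark}

\end{document}
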